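\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbf{P}}
\def\OO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cM{\mathcal{M}}
\def\sbar{\overline{\mathcal{S}}}
\def\ubar{\overline{\mathcal{U}}}
\def\bM{\mathbf{M}}
\def\bS{\mathbf{S}}
\def\bW{\mathbf{W}}
\def\bPic{\mathbf{Pic}}
\def\tM{\widetilde{\mathbf{M}}_g}
\def\hh{\mathfrak{h}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Spin Brill-Noether divisors via curves with nodes and cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note gives a short proof of Farkas' theorem \cite{F3} on the Brill-Noether
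divisors on the moduli space $\sbar_g$ of spin curves. We work over $\mathbb C$,
and divisor classes have rational coefficients. Let $r,s\geq 1$ be integers such
that $d:=rs+r=2i$ is even and $g:=rs+s\geq 3$. Then $\rho(g,r,d)=0$, and a general
curve of genus $g$ has
$$N:=g!\prod_{k=0}^r\frac{k!}{(s+k)!}$$
linear series $\mathfrak g^r_d$. On either of the spaces of odd or even spin
curves, the object of study is the locus
$$\cU^r_{g,d}:=\bigl\{[C,\eta]\in\cS_g^{\mp}:\ \eta\otimes L^{\vee}\in
C_{g-i-1}-C_i\ \text{ for some }L\in W^r_d(C)\bigr\}.$$
As in \cite{F3}, its components carry the multiplicities obtained by imposing the
condition on triples $[C,\eta,L]$ and pushing forward. We write $\lambda$ for the
Hodge class and $\alpha_0,\beta_0$ for the two boundary classes over $\Delta_0$.
Dots stand for the boundary classes over $\Delta_1,\ldots,\Delta_{[g/2]}$, whose
coefficients are not part of the statement. For pencils the result is the following.

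\begin{theorem}\label{pencils}
Let $a\geq 1$ and $g=4a+2$. Then $\cU^1_{g,2a+2}$ is an effective divisor on
$\cS_g^{\mp}$, whose closure in $\sbar_g^{\mp}$ has class
\begin{multline*}
\frac{\binom{4a}{a}\binom{4a+2}{2a}}{8(a+1)(2a+1)(4a+1)}
\Bigl((192a^3+736a^2+692a+184)\lambda\\
-(32a^3+104a^2+82a+19)\alpha_0-(64a^3+176a^2+148a+36)\beta_0-\cdots\Bigr).
\end{multline*}
\end{theorem}

The leading constant printed in \cite[Theorem 0.1]{F3} is $(a+1)(a+2)$ times
this one. That is a misprint: for $a=1$ the formula above gives
$451\lambda-\frac{237}{4}\alpha_0-106\beta_0-\cdots$, which is the genus $6$ class
recorded in \cite{F3}. We treat all $r$ at once and obtain a closed formula.

\begin{theorem}\label{main}
The locus $\cU^r_{g,d}$ is an effective divisor on $\cS_g^+$ for $s\geq1$ and on
$\cS_g^-$ for $s\geq2$. In both cases
\begin{multline*}
\ubar^r_{g,d}\equiv N\binom{g-1}{i}\Bigl(\frac{\lambda}{2}-\frac{\alpha_0}{8}\Bigr)\\
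+\frac{N}{3(g-1)}\binom{g-3}{i-1}
\Bigl(6(g^2+6g-1)\lambda-(g^2+3g-1)(\alpha_0+2\beta_0)\Bigr)-\cdots.
\end{multline*}
\end{theorem}

For $s=1$ the second summand disappears, leaving twice the class of the theta-null
divisor of \cite{F2}.

The proof in \cite{F3} depends on two long calculations with limit linear series.
One is the theorem of Farkas, Musta\c t\u a and Popa \cite{FMP} that difference
varieties are theta divisors of vector bundles, proved by computing a divisor class
on $\overline{\cM}_{g,g+1}$. The other is the set of push-forward formulas of Khosla
\cite{Kh} and Farkas \cite{F1} for the space of limit linear series. These are
combined with a recursion among tautological bundles and a specialization to
hyperelliptic curves.

We assume neither calculation, and we need no limit linear series and no
recursion. Everything is reduced to curves obtained by pinching a divisor of degree
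two to a node or a cusp. Two one-parameter families of such curves detect all
divisors on the stack of integral curves with nodes and cusps, and pinching changes
the Lazarsfeld bundle only by a line bundle. These two remarks prove the theorem of
\cite{FMP} in half a page (Section 2). The second one, applied to a single rational
curve, shows that the expected divisor is a divisor and has no component over
$\Delta_0$ (Section 3). The first one reduces the only push-forward we need to one
application of Porteous' formula (Section 4). The results we quote are standard:
the Brill-Noether theorem, Harer's theorem, Grothendieck-Riemann-Roch, Porteous'
formula and, for the positivity of multiplicities, a theorem of Fulton and Lazarsfeld.

Several ingredients are borrowed. The determinantal approach to $\cU^r_{g,d}$ is
that of \cite{F3}. Our test curves are cuspidal models of the familiar curves $C^0$
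and $C^1$, whose linear series are studied in \cite{F1}. In Proposition \ref{fmp},
the first step is due to Lazarsfeld \cite{L}, while the use of hyperelliptic curves
and the comparison of classes on one Jacobian come from \cite{FMP}. The count of
ramification in Section 3 follows the method of Eisenbud and Harris \cite{EH1},
\cite{EH2}.

\section{Generalities about curves with nodes and cusps}

Throughout the paper $n:=g-1$, $j:=n-i$ and $t:=i/n$. Note that
$j=(r+2)(s-1)/2\geq0$.

\subsection{Pinching}\label{pinch}
On an integral Gorenstein curve $Y$ of positive genus, $\omega_Y$ is globally
generated. The \emph{Lazarsfeld bundle} $M_Y$ is the kernel of
$H^0(\omega_Y)\otimes\OO_Y\to\omega_Y$. Let $D$ be an effective divisor of degree
two in the smooth locus of $Y$. The functions that are constant on $D$ define a
curve $X=Y/D$ and a birational map $\nu:Y\to X$. The new singularity is a node if
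$D$ is reduced and a cusp otherwise. We have $\nu^*\omega_X=\omega_Y(D)$, and
$H^0(\omega_X)=H^0(\omega_Y(D))$ contains $H^0(\omega_Y)$ as a hyperplane. By the
snake lemma, $\nu^*M_X/M_Y$ is the kernel of a surjection $\OO_Y\to\omega_Y(D)|_D$.
Thus there is an exact sequence
\begin{equation}\label{key}
0\longrightarrow M_Y\longrightarrow\nu^*M_X\longrightarrow\OO_Y(-D)\longrightarrow0.
\end{equation}

A line bundle $L\in\Pic^e(Y)$ and a one-dimensional quotient $Q$ of $H^0(L|_D)$
define a torsion-free sheaf $I:=\ker(\nu_*L\to Q)$ of degree $e$ on $X$. The pairs
$(L,Q)$ form a $\PP^1$-bundle over $\Pic^e(Y)$ containing $\Pic^e(X)$ as a dense
open subset; its other points give the sheaves $\nu_*L(-y)$ with $y\in D$, see
\cite{AK2}. If $Y$ is smooth, every non-invertible torsion-free sheaf of rank one
on $X$ is of this last form.

\subsection{Two test curves}
Let $\tM$ be the stack of integral curves of genus $g$ with at most nodes and
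cusps. It is a smooth Deligne-Mumford stack \cite{S}, in which the singular curves
form an irreducible divisor $\Delta_0$. We write $f$ for the universal curve,
$\omega$ for $c_1(\omega_f)$, and set $\kappa:=f_*(\omega^2)=12\lambda-\delta_0$.
Since $\Pic(\cM_g)_{\mathbb Q}=\mathbb Q\lambda$ by Harer's theorem \cite{H}, the
classes $\lambda$ and $\kappa$ span $\Pic(\tM)_{\mathbb Q}$.

Given any smooth curve $C$ of genus $n$ and a point $p\in C$, we consider the
complete families in $\tM$
$$T_1:=\{C/(p+q):q\in C\},\qquad T_2:=\{C/2q:q\in C\}.$$

\begin{lemma}\label{test}
One has
$$T_1\cdot\lambda=1,\quad T_1\cdot\kappa=2n,\qquad
T_2\cdot\lambda=2-2n,\quad T_2\cdot\kappa=0.$$
Hence a divisor class on $\tM$ is determined by its degrees on $T_1$ and $T_2$, and
a closed substack disjoint from $T_1\cup T_2$ has codimension at least $2$.
\end{lemma}

\begin{proof}
The line bundle on $T_m=C$ with fibres $\nu_*\OO_C/\OO_X$ is $\OO_C(-p)$ for $m=1$
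and $K_C$ for $m=2$. Its degree is $-T_m\cdot\lambda$, because
$\lambda=c_1(Rf_*\OO)$. On the normalization $C\times C$ of the total space, the
class $\omega$ is numerically
\begin{equation}\label{omega}
(2n-m)\xi_0+m\Delta,
\end{equation}
where $\xi_0$ is a constant section and $\Delta$ is the diagonal. Its square is
$2n(2m-m^2)$. The resulting matrix of degrees is invertible, since $n\geq2$. A prime
divisor disjoint from $T_1\cup T_2$ is therefore different from $\Delta_0$ and has
class zero. A multiple of it would be cut out on $\cM_g$ by a regular function, but
such functions are constant for $g\geq3$, see \cite[Chapter 2]{HM}.
\end{proof}

\subsection{The Brill-Noether cycle}\label{bn}
Let $\bM^0\subset\tM$ consist of the curves on which every torsion-free sheaf of
rank one and degree $d$ with $h^0\geq r+1$ is invertible. Compactified Jacobians of
families of integral curves are proper \cite{AK1}. So $\bM^0$ is open, and the
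locus $\bW$ where $h^0\geq r+1$ in the relative Picard scheme $\bPic^d$ has a
proper projection $\sigma:\bW\to\bM^0$. If $C$ is a general curve of genus $n$,
then $W^r_{d-1}(C)=\emptyset$, because $\rho(n,r,d-1)=-1$. Therefore
$T_1,T_2\subset\bM^0$, and the complement of $\bM^0$ has codimension at least $2$.

Let $\cL$ be a Poincar\'e bundle and $\ell:=c_1(\cL)$. (It exists \'etale locally
and is unique up to a twist from the base, which affects nothing below; see
\cite[Section 2]{F1}.) Represent $Rf_*\cL$ by a map of vector bundles $u:E\to F$.
Then $\bW=u^{-1}(\Omega)$, where $\Omega\subset\mathcal Hom(E,F)$ is the cone of
maps with kernel of dimension at least $r+1$; it has codimension $(r+1)s=g$. We
give $\bW$ its localized Porteous class
$$[\bW]:=u^![\Omega]\in A_{3g-3}(\bW),$$
see \cite[Chapter 14]{Fu}. This class is independent of the presentation, commutes
with pull-back to smooth bases, and is the fundamental cycle wherever $\bW$ has
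dimension $3g-3$. Push-forwards by $\sigma$ are taken against $[\bW]$; for instance
$\sigma_*1=N$. Finally, $\ell-t\omega$ has degree zero on the fibres of $f$, and we set
$$\hh:=-\tfrac12f_*\bigl((\ell-t\omega)^2\bigr).$$

\subsection{Spin curves}
Fix a parity, and let $\bS^0$ be the open part of Cornalba's stack of stable spin
curves \cite{C} lying over the nodal curves of $\bM^0$. It is smooth, and flat over
$\bM^0$. Its boundary consists of two irreducible divisors $A_0$ and $B_0$, and
$\delta_0=\alpha_0+2\beta_0$. The general spin curve in $B_0$ has an exceptional
component, and the general one in $A_0$ does not. Away from codimension $2$, the
exceptional components form a divisor $\cE$ on the universal quasi-stable curve, and
the spin bundle $\cP$ satisfies
\begin{equation}\label{spin}
2c_1(\cP)=\omega-\cE,\qquad f_*(\cE^2)=-2\beta_0.
\end{equation}
We keep the notation $f$, $\sigma$, $\bW$, $\bPic^d$ after base change to $\bS^0$.

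\section{Difference varieties and the Lazarsfeld bundle}

If a vector bundle $V$ on a family of curves has $\chi=0$ on the fibres, then
$(\det Rf_*V)^{\vee}$ has a canonical section, vanishing exactly where $H^0\neq0$.
We call its zero scheme the \emph{theta locus} of $V$. We begin by reproving the
theorem of \cite{FMP}.

\begin{proposition}\label{fmp}
Let $C$ be a smooth curve of genus $g$ and $B\in\Pic^{n+2i}(C)$. Then
$$H^0(C,\wedge^iM_C\otimes B)\neq0\iff K_C\otimes B^{\vee}\in C_j-C_i.$$
\end{proposition}

\begin{proof}
On the universal Picard variety over $\cM_g$, the left side defines a theta locus
$\Theta$ and the right side an irreducible closed locus $\mathcal D$.

First, $\mathcal D\subset\Theta$. For a general divisor $\Gamma=x_1+\cdots+x_i$,
evaluation of differentials at the points $x_k$ gives a map
$M_C\to\bigoplus_k\OO_C(-x_k)$. It is generically surjective, because $i+1\leq g$
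general points impose independent conditions on $K_C$. We get a non-zero map
$\wedge^iM_C\to\OO_C(-\Gamma)$, so $H^1(\wedge^iM_C\otimes B)$ surjects onto
$H^1(B(-\Gamma))$. The latter is non-zero if $K_C\otimes B^{\vee}(\Gamma)$ is
effective. As $\chi(\wedge^iM_C\otimes B)=0$ and $\Theta$ is closed, the inclusion
follows.

Next, consider the closed locus in $\tM$ of curves $X$ such that
$H^0(\wedge^iM_X\otimes B)\neq0$ for all $B\in\Pic^{n+2i}(X)$. We claim that it has
codimension at least $2$. Let $X=Y/D$, where $Y$ is hyperelliptic of genus $n$. The
bundle $M_Y$ is pulled back from a rational normal curve, so it is a sum of line
bundles of degree $-2$. By (\ref{key}), $\wedge^i\nu^*M_X$ is filtered by line
bundles of degree $-2i$. Hence for a general $B'\in\Pic^{n-1+2i}(Y)$,
$$H^0(X,\wedge^iM_X\otimes\nu_*B')=H^0(Y,\wedge^i\nu^*M_X\otimes B')=0.$$
By \S\ref{pinch}, $\nu_*B'$ is a limit of line bundles on $X$, so $X$ is not in our
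locus. The claim follows from Lemma \ref{test}, applied to the test curves built
from $Y$. Thus $\Theta$ is a divisor, and each of its components dominates $\cM_g$.

It remains to compare $\Theta$ and $\mathcal D$ over a general curve $C$. There the
difference map $C_j\times C_i\to C_j-C_i$ is birational. Indeed, suppose that
$D-\Gamma\sim D'-\Gamma'$ for distinct pairs, with $D$ and $\Gamma$ disjoint. Then
$D+\Gamma'$ and $D'+\Gamma$ are distinct linearly equivalent divisors of degree $n$,
which determine $(D,\Gamma)$ up to finitely many choices. Such pairs of divisors
depend on at most $\max_{k\geq1}(\rho(g,k,n)+2k)=n-1$ parameters, whereas
$\dim(C_j\times C_i)=n$. Since $-1$ acts trivially on the even homology of the
Jacobian, the difference map and the sum map $C_j\times C_i\to W_n$ give the same
class, namely $\binom ni\theta$. By Grothendieck-Riemann-Roch this is also the class
of $\Theta$, as $\wedge^iM_C$ has rank $\binom ni$. So $\Theta=\mathcal D$ over a
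general curve, and therefore everywhere.
\end{proof}

From now on $\Theta\subset\bPic^d$ is the theta locus of
$\wedge^iM\otimes\cL\otimes\cP$ over $\bS^0$, where $M$ is the relative Lazarsfeld
bundle, pulled back from the stable model. Proposition \ref{fmp} shows that $\Theta$
is a Cartier divisor and that
\begin{equation}\label{set}
\cU^r_{g,d}=\sigma(\Theta\cap\bW)\cap\cS_g^{\mp}.
\end{equation}
The map whose degeneracy locus is used in \cite{F3} computes the cohomology of the
same bundle, so the multiplicities defined by $\Theta$ are those of \cite{F3}.

\begin{proposition}\label{grr}
On $\bPic^d$ one has
$$\Theta\equiv\binom ni\Bigl(\frac\lambda2-\frac{\alpha_0}8+\hh\Bigr)
+\binom{n-2}{i-1}\frac{g\kappa-4n\lambda}{2n}.$$
\end{proposition}

\begin{proof}
Put $V:=\wedge^iM\otimes\cL$ and $R:=\rk V=\binom ni$. By
Grothendieck-Riemann-Roch and (\ref{spin}),
$$c_1\bigl(Rf_*(V\otimes\cP)\bigr)=R\Bigl(\lambda+\tfrac18f_*(\cE^2-\omega^2)\Bigr)
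-\tfrac12f_*\bigl(c_1(V)\cdot\cE\bigr)+f_*\ch_2V.$$
The first term equals $-R(\lambda/2-\alpha_0/8)$. The second vanishes, because $V$
is trivial on exceptional components. For the third, use the class
$v:=\ch_2-c_1^2/(2\rk)$ of a vector bundle. It is half the sum of the squares of the
Chern roots, once these are shifted to have sum zero. Hence it is unchanged by
twisting, and
$$v(V)=\Bigl(\binom{n-1}{i-1}-\binom{n-2}{i-2}\Bigr)v(M)=\binom{n-2}{i-1}v(M).$$
From the definition of $M$ we get $c_1(M)=\lambda-\omega$ and
$f_*\ch_2M=-\kappa/2$. Therefore
$$f_*v(M)=-\frac\kappa2-\frac{\kappa-4n\lambda}{2n}=-\frac{g\kappa-4n\lambda}{2n};$$
this is the discriminant of $M$ used by Moriwaki \cite{M}. Finally
$c_1(V)=R(\ell-t\omega+t\lambda)$, so $f_*\bigl(c_1(V)^2\bigr)/(2R)=-R\,\hh$. Add
these terms and change the sign.
\end{proof}

\section{A rational spin curve}

Let $Y$ be the nodal cubic $\PP^1/(0\sim\infty)$, with smooth locus $\mathbb C^*$,
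and let $\epsilon\in\Pic(Y)$ satisfy $\epsilon^{\otimes2}=\OO_Y=\omega_Y$. Pinch $n$
general divisors $D_1,\ldots,D_n$ of degree two, obtaining $\nu:Y\to X$. Insert an
exceptional component at each of the $n$ new nodes, and let $\eta$ be $\epsilon$ on
$Y$ and $\OO(1)$ on the exceptional components. This is a stable spin curve. Its
sections are those of $\epsilon$, so it is odd if $\epsilon=\OO_Y$ and even
otherwise. Smoothing all nodes of $X$ but one shows that it lies in both $A_0$ and
$B_0$.

\begin{proposition}\label{rational}
The curve $X$ lies in $\bM^0$. Unless $s=1$ and $\epsilon=\OO_Y$, the spin curve
above does not lie in $\sigma(\Theta\cap\bW)$.
\end{proposition}

\begin{proof}
Let $V$ be an $(m+1)$-dimensional space of sections of a line bundle, with vanishing
orders $a_0<\cdots<a_m$ at a smooth point $x$. Its Wronskian vanishes at $x$ to order
$w_V(x)=\sum_k(a_k-k)$. We say that $V$ \emph{contracts} a divisor $D$ of degree two
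if $D$ imposes at most one condition on $V$. This is a closed condition, inherited by
subspaces. If $V$ contracts $2x$, then $w_V(x)\geq m$.

Suppose that a torsion-free sheaf of rank one and degree $d$ on $X$, with
$h^0\geq r+1$, fails to be invertible at exactly $k$ nodes. It gives an
$(r+1)$-dimensional subspace of $H^0(\OO_{\PP^1}(d-k))$ contracting $g-k$ general
pairs of points. Specialize the pairs to distinct double points. The Wronskian has
degree $(r+1)(d-k-r)=rg-(r+1)k$ and at least $r(g-k)$ zeros, so $k=0$. Thus
$X\in\bM^0$.

Now let $L\in W^r_d(X)$ lie in $\Theta$. Since $\eta$ has degree one on the
exceptional components, this means that
$$H^0(Y,\wedge^i\nu^*M_X\otimes\nu^*L\otimes\epsilon)\neq0.$$
We have $M_Y=0$, so by (\ref{key}) the bundle $\nu^*M_X$ is filtered by the
$\OO_Y(-D_k)$. After renumbering, the degree zero line bundle
$\nu^*L\otimes\epsilon(-D_1-\cdots-D_i)$ therefore has a section, and is trivial.
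Consequently there is an $(r+1)$-dimensional space
$$V\subset H^0\bigl(Y,\epsilon(D_1+\cdots+D_i)\bigr)
\quad\text{contracting each of }D_1,\ldots,D_n.$$
The existence of such a space is a closed condition on $(D_1,\ldots,D_n)$. As it
holds in general, it holds for $D_k=2x_k$, with any distinct $x_k\in\mathbb C^*$.
Choose $x,y\in\mathbb C^*$ such that $x/y$ is not a root of unity. Let
$x_1,\ldots,x_i$ tend to $x$, and let the other $j$ points tend to $y$. Call the
limiting space again $V\subset H^0(\epsilon(dx))$. Subspaces of the limit are limits
of subspaces, so every $(m+1)$-dimensional $V'\subset V$ satisfies
\begin{equation}\label{weights}
w_{V'}(x)\geq mi,\qquad w_{V'}(y)\geq mj.
\end{equation}

Let $a_0<\cdots<a_r$ and $b_0<\cdots<b_r$ be the vanishing orders of $V$ at $x$ and
$y$. For each $k$, some non-zero section in $V$ vanishes on $a_kx+b_{r-k}y$. Hence
$a_k+b_{r-k}\leq d$, and equality implies $\epsilon\cong\OO_Y(b_{r-k}(y-x))$. By the
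choice of $x$ and $y$, equality can hold only if $b_{r-k}=0$, $k=r$ and
$\epsilon=\OO_Y$. Summing over $k$,
$$w_V(x)+w_V(y)\leq(r+1)(d-1)+1-r(r+1)=rn=ri+rj.$$
By (\ref{weights}) we have equality throughout, so $\epsilon=\OO_Y$, $a_r=d$ and
$w_V(x)=ri$. Apply (\ref{weights}) to a hyperplane of $V$ with vanishing orders
$a_0,\ldots,a_{r-1}$ at $x$. We find $ri-(d-r)\geq(r-1)i$, that is, $i\leq r$. Since
$i=r(s+1)/2$, this forces $s=1$.
\end{proof}

\section{The class of $\ubar^r_{g,d}$}

By Proposition \ref{grr}, only one push-forward remains to be computed.

\begin{proposition}\label{push}
On $\bM^0$ one has
$$\sigma_*\hh=\frac{Nij}{6n^2(n-1)}\Bigl((2g^2+3g-2)\kappa-12gn\lambda\Bigr).$$
\end{proposition}

\begin{proof}
We compute the degree on $T_m$ for $m=1,2$, with $C$ general of genus $n$. Put
$J:=\Pic^d(C)$, and take the Poincar\'e bundle on $C\times J$ that is trivial along
$\{p\}\times J$. We use the standard formulas of \cite[Chapters VII, VIII]{ACGH}. The
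Poincar\'e bundle has class $d\xi+\gamma$, where $\xi$ is the class of a point of $C$
and
$$\xi^2=\xi\gamma=0,\qquad\gamma^2=-2\xi\theta,\qquad\xi\theta^n=n!,
\qquad\gamma\theta^n=0.$$
The negative of its derived direct image on $J$ has total Chern class $e^{\theta}$.

Let $P\to T_m\times J=C\times J$ be the $\PP^1$-bundle of \S\ref{pinch}, carrying the
universal sheaf $I$, and put $z:=c_1(Q)$. The locus in $P$ where $h^0(I)\geq r+1$
lies in the open subset $\bPic^d|_{T_m}$, because $T_m\subset\bM^0$. So the
restriction of $[\bW]$ to $T_m$ is given by Porteous' formula on $P$. It equals
$$\det(c_{s+b-a})_{1\leq a,b\leq r+1},\qquad\text{where }\ c=c(-Rf_*I)=e^{\theta}(1+z).$$
Expand the determinant linearly in each row. Unless $z$ is taken from exactly the last
$k$ rows, for some $k$, two adjacent rows coincide. The coefficient of
$z^k\theta^{g-k}$ is thus a determinant of inverse factorials, equal to
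$\prod_{a<b}(l_a-l_b)/\prod_al_a!$ by Vandermonde's formula. Here
$l_1>\cdots>l_{r+1}$ are the integers from $s-1$ to $s+r$ with $s+k-1$ omitted. This
number is $N/g!$ for $k=0$, and in general it is
$\frac N{g!}\binom{r+1}ks(s+1)\cdots(s+k-1)$. Since $\theta^g=0$ and
$(r-1)(s+2)=4i-n-3$, the Porteous class is
\begin{equation}\label{porteous}
\frac N{n!}\Bigl(z\theta^n+i\,z^2\theta^{n-1}+\frac{i(4i-n-3)}3\,z^3\theta^{n-2}
+\cdots\Bigr).
\end{equation}

The rank two bundle on $C\times J$ with fibres $H^0(L|_D)$ has Chern roots $0$ and
$(d-1)\xi+\gamma$ for $m=1$, and $d\xi+\gamma$ and $(d+2n-2)\xi+\gamma$ for $m=2$.
The push-forward of $z^{k+1}$ is the complete symmetric function of degree $k$ in the
roots. Hence $z$, $z^2$, $z^3$ push forward to
$$1,\qquad e_m\xi+m\gamma,\qquad-m(m+1)\xi\theta,$$
where $e_1=2i-1$ and $e_2=4i+2n-2$. Higher powers push forward to zero.

The class $\hh$ can be computed on the normalized family
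$C\times(C\times J)\to C\times J$. Let $\xi_0$ and $\gamma_0$ denote the classes $\xi$
and $\gamma$ for the first copy of $C$. By (\ref{omega}) we have
$\ell-t\omega=\gamma_0-tm(\Delta-\xi_0)$. The classes $\gamma_0^2$,
$\gamma_0(\Delta-\xi_0)$ and $(\Delta-\xi_0)^2$ push forward to $-2\theta$, $\gamma$
and $-2n\xi$. Therefore
$$\hh=\theta+tm\gamma+itm^2\xi.$$
Multiplying by the push-forward of (\ref{porteous}), we obtain
$$T_m\cdot\sigma_*\hh=Ni\Bigl(e_m-tm^2-\frac{m(m+1)}3(4i-n-3)\Bigr).$$
This equals $Nij(2g+1)/(3n)$ for $m=1$ and $4Nijg/n$ for $m=2$. By Lemma \ref{test}
the class in the statement has the same two degrees, so it equals $\sigma_*\hh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{rational}, the closed subset $\sigma(\Theta\cap\bW)$ of $\bS^0$
misses a point of $A_0\cap B_0$. So
$$U:=\sigma_*\bigl(\Theta\cdot[\bW]\bigr)$$
is a well-defined divisor on $\bS^0$, having neither $A_0$ nor $B_0$ as a component.
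By (\ref{set}) it is supported on the closure of $\cU^r_{g,d}$.

We check that $U$ is effective and that its support contains all of $\cU^r_{g,d}$.
This is clear where $\sigma$ is finite. To allow for other fibres we use
\cite[Theorem II]{FL}: \emph{if $G$ is an ample vector bundle on a projective
variety, then a non-empty cone in $G$ of pure dimension $\rk G$ meets the zero
section in a class of positive degree.} Let $b=[C,\eta]\in\cU^r_{g,d}$, and take a
germ of a smooth curve $B$ through $b$ which otherwise avoids $\cU^r_{g,d}$. Over $B$
we may use the presentation $E=f_*\cL(\Gamma)\to F=f_*(\cL(\Gamma)|_{\Gamma})$, where
$\Gamma$ is a sum of many disjoint sections. Then $G=\mathcal Hom(E,F)$ is ample on
$\Pic^d(C)$, see \cite[Chapter VII, \S2]{ACGH}. The local intersection number
$(U\cdot B)_b$ is the degree of $u^![\Omega]$, formed over the $g$-dimensional divisor
$\Theta|_B$. By the definition of $u^!$, this class is the intersection of the zero
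section of $G$ with a cone of pure dimension $\rk G$, lying over the non-empty
projective set $\Theta\cap W^r_d(C)$. Hence $(U\cdot B)_b>0$ for every such $b$, which
proves both assertions. Thus $U$ is the restriction of $\ubar^r_{g,d}$ to $\bS^0$.

Since $\bS^0$ is flat over $\bM^0$, Proposition \ref{push} remains valid on $\bS^0$.
Insert it in Proposition \ref{grr} and use
$\binom ni\frac{ij}{n(n-1)}=\binom{n-2}{i-1}$. This gives
$$U\equiv N\binom ni\Bigl(\frac\lambda2-\frac{\alpha_0}8\Bigr)
+\frac N{3n}\binom{n-2}{i-1}\Bigl((g^2+3g-1)\kappa-6(g^2-1)\lambda\Bigr).$$
Now substitute $\kappa=12\lambda-\alpha_0-2\beta_0$. The only divisors of
$\sbar_g^{\mp}$ in the complement of $\bS^0$ lie over
$\Delta_1,\ldots,\Delta_{[g/2]}$, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pencils}]
Take $r=1$ and $s=2a+1$, so that $i=a+1$ and
$$N=\frac1{2a+1}\binom{4a+2}{2a},\quad
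\binom{g-1}i=\frac{4a+1}{a+1}\binom{4a}a,\quad
\binom{g-3}{i-1}=\frac34\binom{4a}a.$$
The class in Theorem \ref{main} becomes the stated leading constant times
$$(4a+1)^2(4\lambda-\alpha_0)+2(a+1)\Bigl(6(16a^2+40a+15)\lambda
-(16a^2+28a+9)(\alpha_0+2\beta_0)\Bigr),$$
and expanding gives the three cubic polynomials.
\end{proof}

\begin{remark}
In the notation of \cite{F3},
$\hh=-\frac12\mathfrak a+t\,\mathfrak b-\frac12t^2\mathfrak c$, and Proposition
\ref{push} agrees with the formulas of \cite{Kh} for $\sigma_*\mathfrak a$ and
$\sigma_*\mathfrak b$. For $(r,s)=(2,3)$, Theorem \ref{main} gives
$\frac{35}2(1692\lambda-235\alpha_0-428\beta_0-\cdots)$. The genus $9$ example in
\cite{F3} has the same ratios of coefficients, but is printed with twice this
constant.
\end{remark}

\end{document}
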